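\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\gev}{\f g_{\bar0}}
\newcommand{\cH}{\mathcal H^{2,2}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{Unconditional Reconstruction of\\ Highly Supersymmetric Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every geometrically realisable highly supersymmetric filtered subdeformation of a Poincar\'e superalgebra embeds in the Killing superalgebra of a homogeneous Lorentzian spin manifold, in any dimension $n\ge3$ and for any spinor module. Beckett obtained this conclusion assuming that the isotropy subgroup is closed and that the reconstructed connection is admissible. We show that both assumptions always hold. Along the way we show that the Spencer cohomology group which parametrises Killing spinor equations vanishes outside twelve pairs of dimension and number of supercharges, and in particular above eleven dimensions or $32$ supercharges. An example shows that the isotropy subgroup need not be closed without realisability.
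\end{abstract}

\section{Introduction}

{\bf Killing superalgebras and reconstruction.}
A connection on the spinor bundle of a Lorentzian spin manifold is \emph{admissible} if its difference from the Levi-Civita connection is pointwise a Spencer cocycle and is preserved by the Dirac currents of the parallel spinors. These spinors and the Killing vectors preserving the connection then form the \emph{Killing superalgebra}. Beckett \cite{B1}, extending the eleven-dimensional work of Figueroa-O'Farrill and Santi \cite{FS2}, showed that it is a filtered subdeformation of the Poincar\'e superalgebra.

The reconstruction theorem of \cite{B1} goes in the opposite direction. It starts from a geometrically realisable subdeformation $\f g$ with more than half of the supercharges, builds a homogeneous space $G/H$ with a spinor connection $D$, and embeds $\f g$ in the Killing superalgebra of $D$. It needs two further hypotheses: that $H$ is closed in $G$, and that $D$ is admissible.

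{\bf The two hypotheses.}
Both are left open in \cite{B1}. Closedness is also assumed in \cite{FS2}. Santi \cite{Sa} notes that it can be relaxed, and the correspondences in \cite{Sa,DGS} are stated up to local isometry. This does not produce a homogeneous space, since locally homogeneous metrics need not have a homogeneous model \cite{Ko}. Admissibility is established in \cite{B1} when $D$ has no parallel spinors besides those in $\f g$. In eleven dimensions it is built in by requiring the four-form to be closed \cite{FS2,Sa,DGS}. A version of the theory with $R$-symmetry is developed in \cite{B2}; we work without $R$-symmetry.

{\bf Spencer cohomology.}
The relevant cohomology group has been computed for the minimal superalgebras in dimensions $4$, $5$, $6$ and $11$ \cite{dMFS1,BF,dMFS2,FS1}, and recently for all extended superalgebras in dimension $3$ \cite{dMF}. We need to control it in all cases at once. We do so by evaluating the cocycle conditions on spinors with null Dirac current. The abundance of such spinors in any subspace of more than half the dimension is the mechanism behind the homogeneity theorem of Figueroa-O'Farrill and Hustler \cite{FH}.

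{\bf Aim and structure.}
Our aim is to remove both hypotheses. After fixing conventions in Section~\ref{s:back}, we prove in Section~\ref{s:coh} a bound reminiscent of Nahm's \cite{Na}: non-zero cocycles can exist in only twelve cases (Theorem~\ref{t:list}). In Section~\ref{s:adm} we show that if the currents of more than half of the spinors preserve the connection, then all currents of parallel spinors do (Theorem~\ref{t:adm}). In Section~\ref{s:iso} we prove that $H$ is closed (Theorem~\ref{t:closed}). Section~\ref{s:rec} contains the resulting unconditional reconstruction theorem (Theorem~\ref{t:main}). We start from a subdeformation throughout, and do not address the separate question in \cite{B1} of which Spencer cocycles integrate to one.

\section{Background}\label{s:back}

\subsection{Spinors and null frames}

Let $(V,\eta)$ be Lorentzian, mostly minus, of dimension $n=d+2\ge3$. Let $S$ be a possibly extended real spinor module of dimension $2m$. Let $\kappa\colon\odot^2S\to V$ be equivariant and \emph{causal}: for $s\ne0$, the vector $\kappa_s=\kappa(s,s)$ is non-zero and timelike or null. We take it to be future-directed.

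Fix an orthonormal basis $e_0,\dots,e_{n-1}$ and the Euclidean product $(s,t)=\eta(e_0,\kappa(s,t))$. The boosts act as $\frac12\sigma_a$, where $\sigma_1,\dots,\sigma_{n-1}$ are anticommuting involutions. A rotation $e_b\mapsto\sum A_{ab}e_a$ acts as $\frac14\sum A_{ab}\sigma_a\sigma_b$. Comparing boost weights shows that the $\sigma_a$ are symmetric and that
\[
\kappa(s,t)=(s,t)e_0+\sum(s,\sigma_at)e_a .
\]
Put $\hat v=v^0-\sum v^a\sigma_a$ and $\check v=v^0+\sum v^a\sigma_a$. Then $\eta(v,\kappa(s,t))=(s,\hat vt)$ and $\hat v\check v=\eta(v,v)$. For null $k$, the space $S_k=\ker\hat k$ has dimension $m$ and consists of the spinors with current proportional to $k$.

In a \emph{null frame} we put $k=e_0+e_{n-1}$, $l=e_0-e_{n-1}$, $\Delta=S_k$ and $\Delta'=S_l$. The orthogonal projections onto $\Delta,\Delta'$ are $P,P'$, and $i,j$ run from $1$ to $d$. Thus $\hat k=2P'$, $\check k=2P$ and
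\begin{equation}\label{e:current}
\kappa_u=|Pu|^2k+|P'u|^2l+2\sum(\sigma_iPu,P'u)e_i .
\end{equation}
For $s\neq0$ in $\Delta$ or $\Delta'$, let $W_s$ be the $d$-dimensional span of the $\sigma_is$.

For $d=1,\dots,9$, the number $m$ is a multiple of $1,2,4,4,8,8,8,8,16$ respectively, and $m>2d$ for $d\ge10$. If $m=d$, every $\kappa_u$ is null by \eqref{e:current}.

\begin{Lemma}\label{l:null}
Let $U\subseteq S$ have dimension greater than $m$.
\begin{enumerate}
\item[(1)] $U\cap S_k\ne0$ for every null $k$.
\item[(2)] If $m\le d+2$ and $\dim U\ge m+2$, then $U+S_k=S$ for generic null $k$.
\item[(3)] If $m=2d$, then $\kappa_u$ is timelike for generic $u\in U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) is a dimension count. For generic $k$ the spaces $U\cap S_k$ form a vector bundle. Differentiating $\hat ks=0$ along a section gives $W_s\subseteq P'U$ for $s\in U\cap\Delta$. If $0\ne w\in\Delta'$ is orthogonal to $P'U$, then $U\cap\Delta\perp W_w$, so $\dim U\le(m-d)+(m-1)$. This proves (2).

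Suppose that all $\kappa_u$, $u\in U$, are null. Apply \eqref{e:current} to $s+\varepsilon r$, with $0\neq s\in U\cap\Delta$ and $r\in U$, and let $\varepsilon\to0$. We get $P'r\in W_s$, and hence $s\in W_{P'r}$ when $P'r\ne0$. So $P'U$ and $U\cap\Delta$ both have dimension at most $d$, which proves (3).
\end{proof}

\subsection{Cocycles, connections and subdeformations}

For $\beta\in V^*\otimes\operatorname{End}S$, put $\gamma(s,t)v=-\kappa(s,\beta_vt)-\kappa(t,\beta_vs)$. The space $\cH$ of normalised Spencer cocycles consists of those $\beta$ for which
\begin{equation}\label{e:coc}
\gamma(s,s)\in\f{so}(V),\qquad \beta_{\kappa_s}s+\gamma(s,s)s=0\qquad\text{for all }s\in S.
\end{equation}
The second condition is equivalent to
\begin{equation}\label{e:pol}
\beta_{\kappa_s}t+\gamma(s,s)t+2\beta_{\kappa(s,t)}s+2\gamma(s,t)s=0 .
\end{equation}

Consider a connected Lorentzian spin manifold to whose spinor bundle $\kappa$ extends. Let $D=\nabla-\beta$ be a spinor connection and $\f S_D$ its space of parallel spinors. It is \emph{admissible} if
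\begin{enumerate}
\item[(A1)] $\beta$ lies in $\cH$ at each point, and
\item[(A2)] $\cL_{\kappa_\epsilon}\beta=0$ for all $\epsilon\in\f S_D$.
\end{enumerate}
Condition (A1) alone implies that $\kappa_\epsilon$ is a Killing vector and that $\cL_{\kappa_\epsilon}\epsilon=0$ for $\epsilon\in\f S_D$ \cite[\S3.1.3]{B1}. The Killing superalgebra of an admissible connection is denoted $\f K_D$.

A \emph{highly supersymmetric filtered subdeformation} is a filtered Lie superalgebra $\f g$ whose associated graded is a subalgebra $V\oplus S'\oplus\f h$ of the Poincar\'e superalgebra with $\dim S'>m$. Thus $\f g_{\bar1}=S'$, $\f h\subseteq\gev$ and $\gev/\f h=V$; we write $\bar x$ for the image of $x$ in $V$. Let $G$ be the simply connected group of $\gev$, and $H$ the connected subgroup generated by $\f h$.

The subdeformation is \emph{(geometrically) realisable} if there are an $\f h$-invariant $\beta\in\cH$ and a linear map $L\colon\gev\to\f{so}(V)$, equal to the identity on $\f h$, such that
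\begin{equation}\label{e:real}
\overline{[x,y]}=L(x)\bar y-L(y)\bar x,\qquad [x,s]=\beta_{\bar x}s+L(x)s,\qquad L([s,s])=\gamma(s,s).
\end{equation}
This restates the definition in \cite[\S4.4]{B1}. The first equation determines $L$ uniquely.

\begin{Theorem}[{Beckett \cite[\S5.2.2]{B1}}]\label{t:beckett}
If $\f g$ is realisable and $H$ is closed, then $G/H$ has a homogeneous spin structure and a $G$-invariant connection $D$ satisfying {\rm(A1)}. There is an injection $\Psi$ of $\gev$ into the Killing vectors preserving $D$, and of $\f g_{\bar1}$ into $\f S_D$, which carries the bracket to the Lie derivative and the Dirac current. If $D$ is admissible, $\Psi$ embeds $\f g$ in $\f K_D$.
\end{Theorem}

\section{The Spencer (2,2)-cohomology}\label{s:coh}

\subsection{The first cocycle condition}

\begin{Lemma}\label{l:FE}
Every $\beta\in\cH$ has the form $\beta_v=F\hat v+\check vE$ with $F,E$ skew-symmetric.
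\end{Lemma}
\begin{proof}
The first condition in \eqref{e:coc} says that $\hat v\beta_v$ is skew. So $\hat v\beta_v\check v$ vanishes on the null cone and equals $\eta(v,v)\ell_v$ with $\ell$ linear. Hence $\beta_v\check v=\check v\ell_v$.

Subtracting $\check v\beta_{e_0}$ from $\beta_v$ preserves the form of this relation, so assume $\beta_{e_0}=0$. Then $\ell=\beta$, and $\beta_a=\beta_{e_a}$ satisfies $[\beta_a,\sigma_b]+[\beta_b,\sigma_a]=0$. Thus $\sigma_a\mapsto\beta_a$ is a derivation of the Clifford algebra into $\operatorname{End}S$, with $\sigma_a$ acting as $-\sigma_a$ on the left and as $\sigma_a$ on the right. The Clifford algebra is semisimple, so this derivation is inner: $\beta_a=-F\sigma_a-\sigma_aF$, that is, $\beta_v=F\hat v-\check vF$.

This gives the stated form. Since $\hat v\beta_v=\hat vF\hat v+\eta(v,v)E$ is skew, we may replace $F$ and $E$ by their skew parts.
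\end{proof}

Covariantly, $F\in\wedge^2S$ and $E\in\wedge^2S^*$. The operator $\sT F=F-\sum\sigma_aF\sigma_a$ maps each of these modules equivariantly to the other. An element $Q$ of either is invariant exactly when it anticommutes with all $\sigma_a$. In that case $\sT Q=nQ$, and $(F+Q,E-Q)$ defines the same $\beta$.

If $PEP=0$ in every null frame, then $E$ is invariant. Indeed, such elements form a submodule in which a boost has no extreme weight, so boosts act trivially on it. The same holds for $F$ if always $P'FP'=0$.

\subsection{The second cocycle condition}

In a null frame, $\beta_k$ acts on $\Delta$ by $B=2PEP$ and on $S/\Delta\cong\Delta'$ by $B'=2P'FP'$. Put
\begin{equation}\label{e:b}
b_i=P'\beta_{e_i}P=\tfrac12(\sigma_iB-B'\sigma_i).
\end{equation}
For $s\in\Delta$, the element $\gamma(s,s)$ annihilates $k$. It is therefore the sum of a null rotation, which kills $\Delta$ and maps $\Delta'$ to $\Delta$, and the rotation
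\[
A(s)=\tfrac14\sum A_{ij}(s)\sigma_i\sigma_j,\qquad A_{ij}(s)=-2(\sigma_is,b_js).
\]
For $t\in\Delta'$, the $l$-component of $\gamma(s,t)e_j$ is $-(b_js,t)$. The null rotation fixing $l$ and taking $e_j$ to $l$ acts as $\sigma_jP$. So \eqref{e:coc} and the $\Delta'$-component of \eqref{e:pol} give
\begin{gather}
|s|^2Bs+A(s)s=0,\label{e:E1}\\
|s|^2B't+A(s)t+2\sum\big((\sigma_js,t)b_js-(b_js,t)\sigma_js\big)=0.\label{e:E2}
\end{gather}

Let $\tau X=\sum\sigma_jX\sigma_j$. This is a sum of $d$ commuting symmetric involutions, so it is symmetric with eigenvalues among $d,d-2,\dots,-d$. Note that $2P(\sT F)P=-\tau B'$. Let $\Xi$ be the sum of $A(s)$ over an orthonormal basis of $\Delta$. The sum of the $A_{ij}(s)$ is $-\tr(\sigma_i\sigma_j(B\oplus B'))$, so $\Xi$ is $m$ times the orthogonal projection of $B\oplus B'$ onto $\f{so}(d)\subset\operatorname{End}S$.

\begin{Lemma}
On $\Delta'$ and $\Delta$ respectively,
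\begin{gather}
(m-2d)B'+2\tau B+\Xi=0,\label{e:I}\\
\big(4m+8+d(d-2)+\tau^2\big)B-2(d-1)\tau B'+4\Xi=0.\label{e:II}
\end{gather}
\end{Lemma}
\begin{proof}
Sum \eqref{e:E2} over an orthonormal basis of $\Delta$ and use $2\sum b_j\sigma_j=\tau B-dB'$. This gives \eqref{e:I}.

For $i\ne j$ we have $A_{ij}(s)=(s,\mathcal A_{ij}s)$ with the symmetric matrix
\[
2\mathcal A_{ij}=\sigma_iB'\sigma_j-\sigma_jB'\sigma_i-\sigma_i\sigma_jB-B\sigma_i\sigma_j .
\]
The Laplacian of \eqref{e:E1} gives $(m+2)B+\Xi+\frac12\sum_{i\ne j}\sigma_i\sigma_j\mathcal A_{ij}=0$. The sum over $i\neq j$ equals $-(d-1)\tau B'+\frac12(d(d-2)+\tau^2)B$, which gives \eqref{e:II}.
\end{proof}

\subsection{The vanishing theorem}

Three of the modules need some preparation.

For $(n,2m)=(5,8)$ or $(9,16)$, the product $\sigma_*=\sigma_1\cdots\sigma_{n-1}$ is a symmetric involution anticommuting with all $\sigma_a$. The matrices $\Gamma_v=\sigma_*\hat v$ satisfy $\Gamma_v^2=\eta(v,v)$ and are symmetric for the invariant form $\langle s,t\rangle=(s,\sigma_*t)$. The skew endomorphism $F\sigma_*$ decomposes as $F_1\sigma_*+F_2\sigma_*$, plus an invariant if $n=5$. Here $F_2\sigma_*$ is a three-form. The other part $F_1\sigma_*$ is a two-form if $n=9$, and a one-form with values in the imaginary quaternions of the commutant if $n=5$.

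For $(n,2m)=(8,16)$ we have $S=\C^8$, with each $\sigma_a$ equal to $i$ times a real skew matrix. Complex conjugation $C$ is symmetric and anticommutes with all $\sigma_a$. There are no skew invariants. The operator $\sT^2$ is $16$ on antilinear skew matrices, and has eigenvalues $4$ and $36$ on linear ones.

\begin{Theorem}[vanishing of the Spencer cohomology]\label{t:list}
We have $\cH=0$ unless $(n,\dim S)$ appears in the following table. In types {\rm(a)--(d)}, every cocycle can be written as in Lemma~\ref{l:FE} with the stated relation.
\[
\begin{array}{c|l|l}
\rm(a)&(3,4),(4,8),(6,16),(10,32)&E=0\\[2pt]
\rm(b)&(3,2),(4,4),(6,8),(10,16)&E=-c\sT F,\quad c=0,\ \frac16,\ \frac18,\ \frac1{12}\\[2pt]
\rm(c)&(5,8),(9,16)&E=-c_1\sT F_1-c_2\sT F_2,\quad(c_1,c_2)=(\frac19,\frac13),\ (\frac3{25},\frac1{15})\\[2pt]
\rm(d)&(8,16)&E=-\frac18\sT F,\quad F\text{ antilinear}\\[2pt]
\rm(e)&(11,32)&
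\end{array}
\]
In type {\rm(c)}, $F=F_1+F_2$. Non-zero invariant cocycles can exist only for $(3,2)$, $(3,4)$ and $(4,4)$.
\end{Theorem}
\begin{proof}
The space $\f a=\f{so}(d)|_\Delta\oplus\f{so}(d)|_{\Delta'}$ contains $\Xi$ and is preserved by $\tau$, with $\tau^2=(d-4)^2$ on it. So \eqref{e:I} and \eqref{e:II} split into systems on $\f a$ and on $\f a^\perp$.

\emph{The system on $\f a^\perp$.} Here $\Xi$ drops out, and eliminating $\tau^2B$ gives
\[
B=c\tau B',\qquad 2c\tau^2B'=(2d-m)B',\qquad c=\frac{m+2d-4}{2(4m+8+d(d-2))}.
\]
If $m>2d$, then $B=B'=0$. If $m=2d$, which is type (a), then $B=0$. For $d=m=1$ there are no skew matrices. In the remaining cases $\tau^2B'=\lambda B'$, with the following values:
\[
\begin{array}{c|cccccccc}
(d,m)&(2,2)&(3,4)&(4,4)&(5,8)&(6,8)&(7,8)&(8,8)&(9,16)\\\hline
\lambda&16&9&16&55/7&16&25&176/5&9
\end{array}
\]
The first, fourth and seventh are not eigenvalues of $\tau^2$. The others have $c=\frac19,\frac18,\frac18,\frac3{25},\frac19$.

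\emph{The system on $\f a$, for $d\ne1,4$.} Write $B=\xi|_\Delta$ and $B'=\xi'|_{\Delta'}$ with $\xi,\xi'\in\f{so}(d)$. Then $\Xi=\frac m2(\xi+\xi')$, and the equations are
\[
(m+4d-16)\xi+(3m-4d)\xi'=0,\qquad(3m+d^2-5d+12)\xi+\big(m-(d-1)(d-4)\big)\xi'=0 .
\]
The determinant is a non-zero multiple of $2m^2+m(d-2)(d-7)-4(d^2-3d+4)$. For the possible values of $m$ this is positive, except that it vanishes at $(d,m)=(2,2),(3,4),(7,8),(8,8)$. In these cases $B=c\tau B'$ with $c=\frac16,\frac13,\frac1{15},\frac1{12}$.

\emph{The system on $\f a$, for $d=4$.} Now $\tau=0$. Pair \eqref{e:I} with $B'$ and \eqref{e:II} with $B$ to obtain
\[
(m-8)\|B'\|^2+(m+4)\|B\|^2+\|\Xi\|^2/m=0 .
\]
For $m\ge8$ this gives $B=\Xi=0$, and then $B'=0$. For $m=4$ the two simple ideals of $\f{so}(4)$ act on $\Delta$ and $\Delta'$ separately. So $\Xi=4(B\oplus B')$, and \eqref{e:II} gives $B=0=\tau B'$.

\emph{Invariant cocycles.} These have the form $\beta_v=\check vQ$ with $Q$ invariant, and \eqref{e:coc} reads
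\[
|s|^2Qs+\sum_a\big((s,\sigma_as)\sigma_aQs-(s,\sigma_aQs)\sigma_as\big)-\tfrac12\sum_{a\ne b}(s,\sigma_a\sigma_bQs)\sigma_a\sigma_bs=0 .
\]
Its Laplacian gives $(2m+d^2-3d-2)Q=\frac12\sum_{a\ne b}\tr(\sigma_a\sigma_bQ)\sigma_a\sigma_b$. For $d\ge2$ the traces vanish, as conjugation by a third $\sigma_c$ shows, so $Q\neq0$ requires $d=m=2$. For $d=1$ it requires $m=2$, or else $Q\in\R\sigma_1\sigma_2$ and $m=1$.

\emph{Conclusion.} Outside the table, $B=B'=0$ in all null frames, so $\beta$ is invariant and hence zero. In types (a) and (b), the relation $B=c\tau B'$ in all frames makes $E+c\sT F$ invariant, where $c=0$ in type (a). Since $cn\ne1$, it can be removed by changing $(F,E)$ to $(F+Q,E-Q)$.

In type (c), the invariant part of $\beta$ vanishes. The part $F_2$ contributes to $\f a$, and $F_1$ contributes to $\f a^\perp$, because the eigenvalues of $\tau^2$ differ. The stated relation follows as before. In type (d), both $E+\frac18\sT F$ and $(\sT^2-16)F$ are invariant, hence zero.
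\end{proof}

We do not claim that $\cH\ne0$ for every module in the table.

\begin{Corollary}\label{c:unique}
A cocycle $\beta\in\cH$ which annihilates a subspace $S'$ with $\dim S'>m$ is zero.
\end{Corollary}
\begin{proof}
In any null frame take $0\ne s\in S'\cap\Delta$. Then $b_is=0$ and $A(s)=0$, so $B'=0$ by \eqref{e:E2}. The preceding proof gives $B=0$, so $\beta_v=\check vQ$ is invariant. The kernel of $Q$ is a submodule of dimension greater than $m$. In the three cases where $Q$ can be non-zero, such a submodule is all of $S$.
\end{proof}

\section{Admissibility}\label{s:adm}

\begin{Theorem}[automatic admissibility]\label{t:adm}
Let $D=\nabla-\beta$ satisfy {\rm(A1)}. Suppose that $\cL_{\kappa_\epsilon}\beta=0$ for all $\epsilon$ in a subspace $\f S'\subseteq\f S_D$ of dimension greater than $m$. Then $D$ is admissible.
\end{Theorem}

The proof occupies this section. By Lemma~\ref{l:null}(1), the currents of $\f S'$ span every tangent space.

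Fix $t\in\f S_D\setminus\f S'$ and put $U=\f S'\oplus\R t$. For $u=r+xt\in U$, define the Killing vector $X_u=\kappa(2r+xt,t)$ and put $\Phi(u)=\cL_{X_u}\beta$. Then $\cL_{\kappa_u}\beta=x\Phi(u)$, so it suffices to prove that $\Phi=0$.

Apply $\cL_{\kappa_u}$ to $\nabla u=\beta u$ and use $\cL_{\kappa_u}u=0$. At each point we obtain a subspace $U\subseteq S$ with $\dim U\ge m+2$, and a linear map $\Phi\colon U\to\cH$ such that
\begin{equation}\label{e:Phi}
\Phi(u)_vu=0\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
We go through the types in Theorem~\ref{t:list}.

\subsection{Types (a) and (b)}

In type (a), write $\Phi(u)_v=F\hat v$. By \eqref{e:Phi} and the skew-symmetry of $F$, we have $(\hat wu,F\hat vs)=0$ for all $v,w,s$. So the map $\gamma$ of this cocycle satisfies $\gamma(u,\cdot)=0$. Now \eqref{e:pol} gives $F\hat\kappa_u=0$. Hence $\Phi(u)=0$ whenever $\kappa_u$ is timelike, and $\Phi=0$ by Lemma~\ref{l:null}(3).

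Type (b) is covered by the next lemma.

\begin{Lemma}\label{l:alg}
Suppose that $m\le d+1$ and that $\Phi(u)_v=F(u)\hat v+\check vE(u)$, where $F$ is linear in $u$ and $E(u)=-c\sT F(u)$ with $cn\ne1$. Then $\Phi=0$.
\end{Lemma}
\begin{proof}
Contract \eqref{e:Phi} with $\hat v$ over an orthonormal basis. This gives $(\sT F(u)+nE(u))u=0$, hence $E(u)u=0$ and $F(u)\hat vu=0$. By polarisation,
\[
F(r)\hat vs=-F(s)\hat vr\qquad(r,s\in U).
\]
Take a generic null frame and $0\ne s\in U\cap\Delta$. Setting $v=k$ and using Lemma~\ref{l:null}(2) gives $F(s)P'=0$, and so $P'F(s)=0$. Setting $v=e_i$ now gives $P'F(r)\sigma_is=0$. The skew map $P'F(r)P'$ thus kills $W_s$, which has codimension at most one in $\Delta'$, so it vanishes.

It follows that $F(r)$ and $\Phi(r)$ are invariant. The module $S$ is irreducible and $\Phi(r)$ annihilates $r$, so $\Phi(r)=0$.
\end{proof}

\subsection{Types (c) and (e)}

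In type (e), $\beta$ is the supergravity connection term of a four-form $\mathcal F$ \cite{FS1}. The Killing spinor equation alone implies that $\iota_{\kappa_\epsilon}\mathcal F$ is exact \cite{GP}. So $\cL_{\kappa_\epsilon}\mathcal F=\iota_{\kappa_\epsilon}d\mathcal F$ for all $\epsilon\in\f S_D$. The hypothesis on $\f S'$ forces $d\mathcal F=0$, and (A2) follows.

For type (c) we derive an analogous identity. Put $Y_j=F_j\sigma_*$. Let $\Lambda Z=\sum\Gamma^aZ\Gamma_a$, which multiplies $q$-forms by $(-1)^q(n-2q)$, and let $\Lambda Y_j=\lambda_jY_j$. By Theorem~\ref{t:list},
\[
\beta_v=\sum_j(Y_j\Gamma_v-c_j\lambda_j\Gamma_vY_j),
\]
where $(\lambda_1,\lambda_2)=(-3,1)$ for $n=5$ and $(5,-3)$ for $n=9$. In all four cases $\lambda_j(1-c_j(n+1))=-1$.

Let $\rho=1$ if $n=9$, and let $\rho$ be an imaginary quaternion if $n=5$. For $\epsilon\in\f S_D$, define a form of degree $(n+1)/2$ by $\omega(Z)=\langle\epsilon,Z\rho\epsilon\rangle$. If $Z$ has the even degree $(n-1)/2$, then $\Lambda Z=Z$ and $2\Gamma^a\wedge Z=\Gamma^aZ+Z\Gamma^a$. Therefore
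\[
\sum_a(\nabla_a\omega)(e^a\wedge Z)=2\sum_a\langle\epsilon,(\Gamma^a\wedge Z)\rho\beta_a\epsilon\rangle=\big\langle\epsilon,(\Lambda-1)\big(Z\rho(Y_1+Y_2)\big)\epsilon\big\rangle .
\]
Up to Hodge duality, the symmetric bilinears have degree $(n-1)/2$, where $\Lambda=1$, or have degree $0$ or $1$ with real coefficients. The product $Z\rho(Y_1+Y_2)$ has no real scalar part. Its real part of degree one is the contraction of $Z$ with a form $Y$: this is $Y_2$ if $n=9$, and the $\rho$-component of $Y_1$ if $n=5$. So $\delta\omega$ is a non-zero constant multiple of $\kappa_\epsilon^\flat\wedge Y$.

Hence $\kappa_\epsilon^\flat\wedge Y$ is coclosed. For the Killing vector $\kappa_\epsilon$, the Hodge dual of Cartan's formula gives $\cL_{\kappa_\epsilon}Y=\pm\kappa_\epsilon^\flat\wedge\delta Y$. The hypothesis on $\f S'$ forces $\delta Y=0$, so all currents preserve $Y$. Thus $\Phi(u)$ has only the other component, for which $cn=\frac53$ or $\frac{27}{25}$. Lemma~\ref{l:alg} gives $\Phi=0$.

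\subsection{Type (d)}

Here $cn=1$, and we use the fact that $X_u$ preserves the curvature. Write $E=C\phi$ with $\phi\in\f{so}(8,\C)=\wedge^2_\C S$, using the invariant complex form $s^Tt$. Let $\theta_k$ be the image of $\phi$ in $\wedge^2_\C(S/S_k)$. The quotient $S/S_k$ has a Hermitian product defined by $\hat k$. Since $S_k$ is maximal isotropic, $\theta_k$ is equivalent to $B$, and $|\theta_k|^2$ is a constant multiple of $\tr B^2$.

\begin{Lemma}\label{l:tidal}
The function $|\theta_k|^2$ on the bundle of null vectors is constant along the flow of every Killing vector.
\end{Lemma}
\begin{proof}
Take $\epsilon\in\f S_D$ whose value $s$ at a given point is a unit vector in $\Delta$. The Killing vector $X=\kappa_\epsilon$ has value $k$ there. As $\hat ks=0$, for $v\in\langle e_1,\dots,e_6\rangle$ we get
\[
\eta(k,\nabla^2_{v,v}X)=2(\beta_vs,\hat k\beta_vs)=4|b_vs|^2 .
\]
By the Killing identity, the left side is $\pm\eta(R(v,k)v,k)$. So the eigenvalues of the quadratic form $q(v)=16|b_vs|^2$ on $\R^6$ are determined by the metric and $k$.

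The antilinear skew map $B'$ equals $\sigma_wC$ for some $w\in\C^6$, where $\sigma_w=\sum w_i\sigma_i$. Then $B=\frac18\tau B'=\frac12\sigma_wC$, and \eqref{e:b} gives
\[
q(v)=\big|(4\,w\cdot v-\sigma_v\sigma_w)Cs\big|^2 .
\]
Put $\nu=|\sigma_wCs|^2$. The form $q-\nu|v|^2$ vanishes on the subspace $w\cdot v=0$, of dimension at least four. It is therefore degenerate, and $\nu$ is an eigenvalue of $q$. Also $\tr q=16|w|^2-2\nu$. So $|w|^2$ lies in a finite set determined by the curvature and $k$. By continuity it is constant along flows of isometries.
\end{proof}

Next we solve \eqref{e:Phi}. Suppose that $s^Ts\ne0$. The stabiliser $\operatorname{Spin}(7,\C)$ of $s$ splits $\wedge^2_\C S$ into the inequivalent irreducible modules $\{\phi:\phi s=0\}$ and $s\wedge S$. The expression $C\beta_vs$ is complex linear in $\phi$ and $s$, and extends complex linearly in $v$. So the $\phi$ with $\beta s=0$ form a submodule. It meets the first summand trivially, since there $\beta_vs=F\hat vs$ and the $\hat vs$ span $S$ over $\C$. Thus $\beta s=0$ implies $s\wedge\phi=0$.

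The complex span of $U$ has dimension at least five, so $u^Tu\ne0$ for generic $u\in U$. Identifying $\Phi(u)$ with its two-form, we get $u\wedge\Phi(u)=0$ on $U$. Choose a complex basis $u_1,u_2,\dots$ of the span from $U$. Exactness of the Koszul complex gives a spinor $\zeta$ with $\Phi(u_j)=u_j\wedge\zeta$. For any $u\in U$, the two-form $\Phi(u)-u\wedge\zeta$ has zero product with every $u_j$. Hence
\[
\Phi(u)=u\wedge\zeta\qquad(u\in U).
\]

Suppose that $\Phi\ne0$ on some open set, and work at any point of it. For generic $k$, the image $\bar\zeta$ of $\zeta$ in $S/S_k\cong\C^4$ is non-zero. By Lemma~\ref{l:null}(2), the variations $\theta'$ of $\theta_k$ along the $X_u$ fill the \emph{complex} space $\C^4\wedge\bar\zeta$. Lemma~\ref{l:tidal} shows that $\theta_k$ is Hermitian-orthogonal to this space. So $\theta_k\in\wedge^2(\bar\zeta^\perp)$, and in particular $\theta_k\wedge\theta_k=0$.

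This last equation holds for all null $k$ throughout the open set, so we may differentiate it along $X_u$. We obtain $\theta_k\wedge\theta'=0$ for all $\theta'$, that is, $\theta_k\wedge\bar\zeta=0$. Together with $\theta_k\in\wedge^2(\bar\zeta^\perp)$, this gives $\theta_k=0$. Hence $\beta=0$ on the open set, contradicting $\Phi\neq0$. This completes the proof of Theorem~\ref{t:adm}.\qed

\section{The isotropy subgroup}\label{s:iso}

\begin{Theorem}[closedness of the isotropy]\label{t:closed}
If $\f g$ is a realisable highly supersymmetric filtered subdeformation, then $H$ is closed in $G$.
\end{Theorem}

The following example shows that realisability is needed. It is also essentially the last case that the proof must exclude.

\begin{Example}\label{x:takiff}
Let $\gev=\f{su}(3)\oplus\langle c,c'\rangle$ and $\f g_{\bar1}=\f{su}(3)^\natural\oplus\R s$. Here $c,c'$ are central, $\f{su}(3)^\natural$ is an adjoint module, $s$ is invariant, and
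\begin{equation}\label{e:takiff}
[x^\natural,y^\natural]=(x,y)c,\qquad[s,x^\natural]=x,\qquad[s,s]=c'.
\end{equation}
The Jacobi identities are immediate. Let $\f h=\R Y$, where $Y$ generates a dense subgroup of a maximal torus of $\operatorname{SU}(3)$. Then $H$ is not closed.

Take $(n,\dim S)=(9,16)$, with $\bar c'=k$, $\bar c=l$ and $\langle e_i\rangle=Y^\perp$. Three of the weights of $Y$ on $Y^\perp$ sum to zero, so $Y$ annihilates a unit spinor $s\in\Delta$. Send $x^\natural$ to $\sigma_xs$ for $x\perp Y$, and $Y^\natural$ to $|Y|\sigma_*s$. By \eqref{e:current}, this exhibits $\f g$ as a filtered subdeformation with $S'=\Delta'\oplus\R s$, of dimension $9>8$.
\end{Example}

We turn to the proof of Theorem~\ref{t:closed}. Let $G'$ and $H'$ belong to the ideal generated by $S'$. If $H'$ is closed in $G'$, then $\f h$ acts on $G'/H'$ by complete vector fields, through automorphisms of $G'$. So $G$ acts on $G'/H'$, and $H$ is the identity component of a stabiliser.

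We may therefore assume that $\gev=[S',S']$. If $\beta=0$, then $\f h=0$ by \eqref{e:real}. So we also assume that $\beta\neq0$, and Theorem~\ref{t:list} applies. Suppose, for a contradiction, that $H$ is not closed.

\subsection{Positivity}

The elements $[s,s]$ generate a closed invariant convex cone $\mathcal W\subset\gev$ with interior points. It is pointed, because a timelike covector in $V^*=\f h^\perp$ is positive on it. The consequences below are of the kind familiar from the theory of invariant cones; compare \cite{NS}.

Let $K$ be a maximal compact subgroup of $G$. It is simply connected, so $\f k$ is semisimple. Choose a $K$-fixed interior point $X$ of $\mathcal W$. Its centraliser preserves the compact neighbourhood $\{s:X-[s,s]\in\mathcal W\}$ of $0$ in $S'$. So the centraliser acts on $\f g$ through a compact group, and its derived algebra is $\f k$ by maximality.

A maximal abelian subalgebra $\f c$ of the centraliser is a Cartan subalgebra of $\gev$ which acts semisimply on $\f g$ with imaginary weights. In particular, $\gev$ is unimodular. The roots vanishing on $X$ are those of $\f k$, and they have multiplicity one. Weight spaces are always taken in the complexification.

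Let $\f r$ be the radical of $\gev$. Put $\f s=\gev/\f r$, $\f n=[\gev,\f r]$ and $\f u=[\f n,S']$. Recall that $\f n$ acts nilpotently on $\f g$.

\begin{Lemma}\label{l:nil}
We have $[\f n,\f u]=0$, and $[\f u,\f u]$ is central in $\gev$.
\end{Lemma}
\begin{proof}
If $Z$ lies in an abelian ideal of $\gev$ and $w\in\mathcal W$, then $w+\R[Z,w]\subset\mathcal W$, so $[Z,w]=0$. Thus abelian ideals are central. Applied to the lower central series of $\f n$, this shows that $[\f n,\f n]$ is central in $\gev$. It acts on $S'$ both semisimply and nilpotently, hence trivially.

For $Z\in\f n$ we have $\ad_Z^3\gev=0$. If $Z^js\ne0=Z^{j+1}s$, then $\ad_Z^{2j}[s,s]$ is a non-zero multiple of $[Z^js,Z^js]\ne0$. So $Z^2=0$ on $S'$. Since the elements of $\f n$ commute on $S'$, we get $[\f n,\f u]=0$. Finally, $[Zs,u]=[Z,[s,u]]$ for $u\in\f u$, so $[\f u,\f u]$ lies in the centre of $\f n$. That centre is an abelian ideal.
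\end{proof}

For $\xi\in\gev^*$ put $q_\xi(s,t)=\xi([s,t])$. We extend roots to $\gev$ by zero on the root spaces, and write $S'_\mu$ for the $\f c$-weight spaces of $S'$.

\begin{Lemma}\label{l:rank}
Let $\alpha$ be a root of $\f k$. If neither of $\alpha\pm2\mu$ is zero or a root of $\f s$, then $q_\alpha$ has rank at most one on $S'_\mu\times S'_{-\mu}$.
\end{Lemma}
\begin{proof}
Let $e$ be a root vector and $h_\alpha$ the coroot. Take $s,s'\in S'_\mu$ and $t,t'\in S'_{-\mu}$, and write adjoint actions as products. By hypothesis, the even weight spaces for $\alpha\pm2\mu$ lie in $\f n_\C$.

We claim that $s'st'te=0$. If not, then after rescaling $e=[s',u]$, where $u=[s,Z]\in\f u_\C$ and $Z=t'te\in\f n_\C$. By Lemma~\ref{l:nil}, $[e,\f n]$ is central. So $e$, and with it $h_\alpha$, acts trivially on $\f n$ modulo the centre. Since $Z$ has the non-zero weight $\alpha-2\mu$, we get $\mu(h_\alpha)=1$.

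For any $t''\in S'_{-\mu}$, the bracket $[u,t'']$ has weight $\alpha-2\mu$ and lies in $\f n_\C$. So $[e,t'']\in\f u_\C$ by the Jacobi identity. But $e$ is injective on vectors of $h_\alpha$-weight $-1$ in $(S'/\f u)_\C$. Hence $S'_{-\mu}\subseteq\f u_\C$, and by conjugation $S'_\mu\subseteq\f u_\C$. Then $u=0$, a contradiction.

Write $ste=A_1(s,t)e$ and $tse=A_2(s,t)e$, so that $q_\alpha=A_1+A_2$. Anticommuting $t'$ past $s$ in $s't'ste$ and using the claim gives
\[
A_1(s',t')A_1(s,t)=q_{\alpha-\mu}(s,t')A_1(s',t).
\]
So either $A_1=0$, or $A_1=q_{\alpha-\mu}$ and this form has rank one. Symmetrically, either $A_2=0$, or $A_2=q_{\alpha+\mu}$ has rank one. If both are non-zero, then $q_\alpha=2q_\alpha$, so $q_\alpha=0$.
\end{proof}

\subsection{A torus in the closure}

We use Malcev's theorem \cite{Ma}: a connected Lie subgroup is closed if it contains the closures of all its one-parameter subgroups.

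\begin{Lemma}\label{l:torus}
There is $Y\in\f h$ such that the closure of $\exp\R Y$ is a torus $T$ of dimension at least two, and $[\f t,\f h]$ consists of null rotations lying in $\f n$.
\end{Lemma}
\begin{proof}
Malcev's theorem gives $Y\in\f h$ whose one-parameter group has as closure a torus $T\not\subset H$. We first arrange that $Y$ lies in the radical of $\f h$. It preserves a Levi factor of $\f h$, so $Y=Y_1+Y_2$ with $Y_1$ in that factor and $Y_2$ in the radical, commuting with it. The factor is the sum of a compact algebra and at most one standard $\f{so}(1,q)$. Unless $q=2$, the element $Y_1$ lies in a compact semisimple subalgebra of $\f h$, and we may replace $Y$ by $Y_2$.

If $q=2$, then $\f h=\f{so}(1,2)\oplus\f h'$ with $\f h'$ compact. The non-trivial $\f{so}(1,2)$-submodules of $\gev$ are two adjoint modules. They form an ideal, complementary to the centraliser of $\f{so}(1,2)$, in which $\f{so}(1,2)$ is its own normaliser. So the subgroup generated by $\f h'$ is not closed, and we can choose $Y\in\f h'$ from the start.

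Now $[\f t,\f h]=[Y,\f h]$ lies in the nilpotent radical of $\f h$. Suppose it is non-zero. Then it consists of null rotations about a null line $\R k$ preserved by $\f h$. Let $N$ be the space of all null rotations about $k$ in $\f h$. An element of $\f h$ multiplying $k$ by $b$ has trace $b\dim N$ on $\gev$, so $\f hk=0$ by unimodularity. For $0\ne s\in S'\cap S_k$, the element $[s,s]$ commutes with $N$ and projects onto a non-zero multiple of $k$. So the preimage $\f q=\R[s,s]+\f h$ of $\R k$ acts on $N$ by skew maps for a Euclidean product.

Suppose that $Z\in N_\C$ has non-zero $\f t$-weight and non-zero image in $\f s_\C$. By the Jacobson--Morozov theorem there is $Z'$ of the opposite weight such that $Z$ and $h=[Z,Z']$ project to part of an $\f{sl}_2$-triple. As $\bar Z'\perp k$, we have $h\in\f q_\C$. So the spectrum of $h$ on the image of $N_\C$ in $\f s_\C$ is symmetric, and it contains $-2$ as well as $2$. This image commutes with $Z$, so we have found a highest weight vector of negative weight. That is impossible. Hence $[\f t,\f h]\subseteq\f r$, and $[\f t,\f h]=[\f t,[\f t,\f h]]\subseteq\f n$.
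\end{proof}

Choose $K\supseteq T$ and $\f c\supseteq\f t$. The torus acts on $V$ and $S'$ through a torus of $\operatorname{Spin}(V)$. Let $\pm\theta_1,\dots,\pm\theta_r$ be its non-zero weights on $V$. They span $\f t^*$, and $r\le5$ by Theorem~\ref{t:list}. The weights on $S$ are the sums $\frac12\sum\pm\theta_j$, each choice of signs contributing multiplicity $2^{-r}\dim S$.

Put $\dim[\f t,\f s]=2r'$ and $\dim[\f t,\f h]=2p$. The space $[\f t,V]$ surjects onto $[\f t,\f s]$, and the kernel contains the directions of the null rotations in $[\f t,\f h]$. Therefore
\begin{equation}\label{e:rp}
r'\ge2,\qquad r'+p\le r,\qquad\text{and}\qquad r\le4\ \text{ if }p>0 .
\end{equation}
Let $\f k'$ be the sum of the simple ideals of $\f k$ on which $\f t$ acts non-trivially.

\subsection{Pencils of quadratic forms}

The next argument tests the light cone on a commuting pair of covectors. It is suggested by Berger's criterion for positive curvature of normal homogeneous spaces \cite{Be}.

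\begin{Lemma}\label{l:match}
We have $S'_0\ne0$, and $[S'_0,S'_0]$ contains the Cartan subalgebra $\f c\cap\f k'$. Every weight which is non-zero on $\f c\cap\f k'$ has the same multiplicity in $\gev$ and in $S'$.
\end{Lemma}
\begin{proof}
\emph{Choice of roots.} We choose roots $\alpha_1,\alpha_2$ of $\f k'$, both non-zero on $\f t$. If $\f t$ acts non-trivially on two or more simple ideals of $\f s$, take them in different ideals. In this case $\alpha_1$ can be taken in any prescribed simple ideal of $\f k'$.

Otherwise $r'\le5$ is the dimension of a flag manifold, with second Betti number at least two, of a simple complex algebra. The possibilities are $A_2$ or $B_2$ with $\f t$ a Cartan subalgebra, and $A_3$ with $\f t=\{\operatorname{diag}(a,a,b,c)\}$. In each case $\f t$ lies in the derived algebra of no proper Levi subalgebra, so the simple ideal is $\f k'$. For $B_2$ and $A_3$, take orthogonal long roots. For $A_2$, take simple roots.

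In every case, some element of $K$ conjugates $\alpha_1,\alpha_2$ to covectors $ia_1,ia_2$, with $a_j$ real and having no component of $\f t$-weight zero. For $A_2$, use the Cartan subalgebra of circulant matrices. In the other cases, use the two commuting root subgroups $\operatorname{SU}(2)$. The $a_j$ annihilate $\f n$, so they lie in $\f h^\perp=V^*$ by Lemma~\ref{l:torus}. They span a spacelike plane.

\emph{The pencil degenerates.} By Lemma~\ref{l:null}(1), the polynomial $\det q_\xi$ on $V^*$ is divisible by $\eta^{-1}(\xi,\xi)$. Take $\xi=\varepsilon\xi_0+x_1a_1+x_2a_2$ with $\xi_0$ timelike. Since $q_{\xi_0}$ is definite, if $\ker q_{a_1}\cap\ker q_{a_2}$ has dimension $j$, then $\det q_\xi$ is divisible by $\varepsilon^j$. The coefficient of $\varepsilon^j$ is a non-zero constant times the determinant of $x_1q_{a_1}+x_2q_{a_2}$ modulo this common kernel. That determinant is therefore divisible by a definite quadratic form. So for some $z\notin\R$,
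\begin{equation}\label{e:pencil}
\ker(q_{\alpha_1}+zq_{\alpha_2})\ne\ker q_{\alpha_1}\cap\ker q_{\alpha_2}.
\end{equation}
This must happen on some weight space $S'_\mu$, on which the $iq_{\alpha_j}$ define Hermitian forms. It cannot happen if one form is semidefinite or if the forms are proportional. In particular, both have rank at least two.

\emph{The weight is zero.} Suppose that $\mu\ne0$. By Lemma~\ref{l:rank}, after changing the signs of the roots, each $\alpha'_j=\alpha_j+2\mu$ is zero or a root of $\f s$. There are three cases.
\begin{itemize}
\item For $A_2$, congruence modulo twice the weight lattice forces $\alpha_j'=-\alpha_j$. So $\alpha_1=-\mu=\alpha_2$, which is absurd.
\item For roots in different ideals, comparing components in $\alpha'_1+\alpha_2=\alpha'_2+\alpha_1$ gives $\alpha'_1=-\alpha_2$.
\item For orthogonal long roots, $\mu(h_{\alpha_2})=0$ would force $\alpha'_2=\alpha_2$. So $\alpha'_1(h_{\alpha_2})$ is even and non-zero, and $\alpha'_1=\pm\alpha_2$.
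\end{itemize}
In the last two cases $2\mu=\pm\alpha_2-\alpha_1$ vanishes on $X$ and is not a root of $\f k$. So $[S'_\mu,S'_\mu]=0$, and the Jacobi identity gives $q_\mu=0$ on $S'_\mu\times S'_{-\mu}$. Then the two forms are proportional, a contradiction.

Thus \eqref{e:pencil} happens on $S'_0$, and $\alpha_1$ is non-zero on $[S'_0,S'_0]\subseteq\f c$. This space is invariant under the Weyl group of $K$, so it contains the coroots of the simple ideal to which $\alpha_1$ belongs. Hence it contains $\f c\cap\f k'$. If a weight is non-zero there, it is non-zero on some $[s,s]$ with $s\in S'_0$. Then $\ad s$ is an isomorphism between its even and odd weight spaces.
\end{proof}

In particular, $S'$ contains an adjoint module $\f f$ of $\f k'$ whose $\f c$-weights are the roots and zero. Let $\f f_0\subseteq S'_0$ be its zero weight space. Moreover,
\begin{equation}\label{e:count}
\dim S'\le\dim S^T+2r+2p .
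\end{equation}

\subsection{Counting weights}

Since $S^T\ne0$, we have $r\ge3$. By Theorem~\ref{t:list}, either $\dim S=32$, or $\dim S=16$ and $n\in\{8,9,10\}$.

Order the weights so that $\theta_1,\theta_2$ are independent. For each choice of the other signs, at most one of the four remaining choices makes $\sum\pm\theta_j$ vanish. So $\dim S^T\le\frac14\dim S$. Equality requires every sum $\sum_{j\ge3}\pm\theta_j$ to be a vertex of the parallelogram $\pm\theta_1\pm\theta_2$. This happens only for $r=3$, or for $r=4$ with weights of the form $(\theta,\theta,\theta',\theta')$. In all cases the number of vanishing sums is even.

Consider first the weights $(\theta,\theta,\theta',\theta')$. The $\f t$-weights of $\f g$ are then $0,\pm\theta,\pm\theta'$. Both $\theta$ and $\theta'$ are restrictions of roots of $\f k'$, so $\f f_0$ contains a real $t\ne0$ lying in $[\f g_{\theta'},\f g_{-\theta'}]$. It commutes with $\f g_{\theta}$, since $\theta\pm\theta'$ are not weights. The image of $\kappa(t,\cdot)$ contains $\kappa_t^\perp$, because $\hat vt=0$ implies $v\in\R\kappa_t$. So $\kappa(t,\cdot)$ maps $S_\theta$ onto the two-dimensional space $V_\theta$, and $\dim_\C S'_\theta\le\frac18\dim S-2$. The same holds for $\theta'$. Hence $\dim S'\le\frac34\dim S-8\le m$, a contradiction.

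In the other cases with $\dim S=32$, equations \eqref{e:rp} and \eqref{e:count} bound $\dim S'$ by
\[
8+6+2,\qquad4+8+4,\qquad6+10+0
\]
for $r=3,4,5$ respectively. Each bound equals $16$, a contradiction. So $\dim S=16$.

If $r=4$, then $\dim S^T=2$. So $\f k'$ has rank two, $\f t$ is its Cartan subalgebra, and $S'_0=\f f_0$. By Lemma~\ref{l:match}, the bracket gives a non-zero Weyl-equivariant map $\odot^2\f t\to\f t$. Thus $-1$ is not in the Weyl group, and $\f k'=\f{su}(3)$. The non-zero $\f t$-weights of $\gev/\f k'$ then consist of a single pair of opposite weights. This is not Weyl invariant, a contradiction.

So $r=3$ and $\dim S^T=4$, and we may assume that $\theta_1+\theta_2+\theta_3=0$. No two $\theta_j$ are proportional, so $\f k'$ is $\f{su}(2)^2$, $\f{su}(2)^3$ or $\f{su}(3)$. The first is excluded by Weyl invariance of the weights. In the other two cases $p=0$. As $\f k'$-modules, $\gev$ and $S'$ are then each the adjoint module plus trivial summands.

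Let $f\ne0$ lie in a real root plane of $\f f$. The image of $\kappa(f,\cdot)$ contains $\kappa_f^\perp$, and $\kappa_f\in V^T$. By weights, $\kappa(f,\cdot)$ maps $S^T$ onto the corresponding root plane of $V$. So
\[
\mathcal E_f=\{t\in S^T:\kappa(f,t)=0\}
\]
has dimension two. For $\f{su}(2)^3$, the module $\odot^2\f f$ contains no summand of $\f k'$. Then $[\f f,\f f]$ is trivial as a module, and $\mathcal E_f$ contains the three-dimensional space $\f f_0$. This contradiction leaves $\f k'=\f{su}(3)$.

\subsection{The remaining case}

Write $S'=\f f\oplus\f e$, with $\f f=\f{su}(3)^\natural$ and $\f e\ne0$ trivial. By equivariance,
\[
[x^\natural,y^\natural]=(x,y)c+\varepsilon\,x*y,\qquad[u,x^\natural]=\ell(u)x\quad(u\in\f e),
\]
where $*$ is the invariant symmetric product on $\f{su}(3)$. For $f=x^\natural$ in a root plane, it follows that $[S'^T,f]\subseteq\R x$. Since $\dim S'^T\ge3$, we obtain $\dim S'^T=3$, $\mathcal E_f\subset S'^T$ and $\f e=\R s$.

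The module $S$ is the restriction of a half-spinor module in dimension ten, in which every current $\tilde\kappa_u$ is null. For $t\in\mathcal E_f$, the extra components of $\tilde\kappa(f,t)$ vanish by weights. So $\tilde\kappa_t+\tilde\kappa_f$ is null, and the two terms are parallel. Any two of the planes $\mathcal E_f$ meet. So all $\tilde\kappa_f$ are parallel to one null vector $\tilde c$, and $\mathcal E_f=S_{\tilde c}\cap S^T$ for all $f$. This plane is Weyl invariant, so it is $\f f_0$. Consequently $\varepsilon=0$ and $\f f=S_{\tilde c}$.

After rescaling $s$, the brackets are therefore \eqref{e:takiff}, except that $c$ and $c'$ may be proportional. The Jacobi identities show that $c$ and $c'$ are central in $\f g$. As $\dim\gev\le10$ and $\f h\ne0$, we have $n=8$ or $9$. We compute
\[
\det q_\xi=\xi(c)^7\big(\xi(c)\xi(c')-|\xi|_{\f{su}(3)}^2\big),
\]
so $\eta^{-1}$ is a multiple of the quadratic factor.

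We now use realisability. For central $y\in\gev$, equation \eqref{e:real} gives
\begin{equation}\label{e:central}
(\beta_{\bar y}+L(y))S'=0,\qquad2\eta(L(y)\bar x,\bar x')=-\eta(\bar y,\overline{[x,x']}).
\end{equation}
So $\beta_{\bar y}S'=0$ if $\bar y$ is orthogonal to the image of $\f{su}(3)$. We claim that in some null frame
\begin{equation}\label{e:last}
\beta_kS_k=\beta_lS_k=0 .
\end{equation}

If $n=9$, then $\f h=\R Y$. The vectors $\bar c,\bar c'$ are null and orthogonal to the image of $\f{su}(3)$, and $\f f=S_{\bar c}$. This gives \eqref{e:last}.

If $n=8$, then $V^T$ is a Lorentzian plane. For null $k\in V^T$ we have $\beta_kS_k=0$, since the vector $w\in\C^6$ in Lemma~\ref{l:tidal} is $T$-invariant. So it suffices to find such a $k$, and $v\in V^T\setminus\R k$, with $\beta_vS_k=0$. There are two cases.
\begin{itemize}
\item Suppose that $\bar c=k$ is null. Then $\f f=S_k$ is a complex subspace and $\bar c'\notin\R k$. In \eqref{e:central}, $\beta_{\bar c'}$ is antilinear and $L(c')$ is linear, so each kills $\f f$. Take $v=\bar c'$.
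\item Suppose that $\bar c$ is timelike. Multiplication by $i$ reverses the two extra components of $\tilde c$, so $\f f+i\f f=S$. Some non-zero $y\in\langle c,c'\rangle$ is orthogonal to the image of $\f{su}(3)$. Indeed, if $c,c'$ are independent, their images span $V^T$, while the image of $\f t$ is at most a line. If they are dependent, then $\f h=\R Y$ and $y=c$ works. By antilinearity $\beta_{\bar y}=0$, and we take $v=\bar y$ and $k\notin\R\bar y$.
\end{itemize}

Equation \eqref{e:last} says that $PEP=PFP=0$ and $P'(F+E)P=0$. In types (c) and (d) with $n=9$ or $8$, the map $F\mapsto E$ is injective and strictly decreases the trace norm: on orthogonal components it scales the norm by $\frac35$, $\frac15$ or $\frac12$. By equivariance it exchanges the two diagonal blocks and preserves the off-diagonal part. So $PEP=0$ gives $P'FP'=0$, and $P'(F+E)P=0$ kills the off-diagonal part. Hence $\beta=0$. This contradiction proves Theorem~\ref{t:closed}.\qed

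\section{Highly supersymmetric Lorentzian spin manifolds}\label{s:rec}

\begin{Theorem}[reconstruction of highly supersymmetric backgrounds]\label{t:main}
Let $\f g$ be a geometrically realisable highly supersymmetric filtered subdeformation of a Poincar\'e superalgebra with causal Dirac current, in any dimension $n\ge3$ and with any spinor module. Then:
\begin{enumerate}
\item[(1)] $H$ is closed in $G$, so $G/H$ is a homogeneous Lorentzian spin manifold;
\item[(2)] the cocycle $\beta\in\cH$ in \eqref{e:real} is uniquely determined by the subdeformation;
\item[(3)] the $G$-invariant connection $D$ which it defines on $G/H$ is admissible, and $\f g$ embeds in the Killing superalgebra $\f K_D$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem~\ref{t:closed}, $H$ is closed, so Theorem~\ref{t:beckett} applies and (1) follows. Equation \eqref{e:real} determines $\beta$ on $S'$, so (2) follows from Corollary~\ref{c:unique}. The currents of $\f S'=\Psi(\f g_{\bar1})$ lie in $\Psi(\gev)$ and preserve $D$. By Theorem~\ref{t:adm}, $D$ is admissible, and Theorem~\ref{t:beckett} gives the embedding.
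\end{proof}

Conversely, the presentation of $\f K_D$ in \cite[\S3.2.3]{B1} has the form \eqref{e:real}, so every highly supersymmetric Killing superalgebra is realisable. Thus Theorem~\ref{t:main} is an exact converse to the structure theorem of \cite{B1} in the highly supersymmetric range. It also has the following consequence, which needs no completeness assumption.

\begin{Corollary}
A connected Lorentzian spin manifold with an admissible connection $D$ and $\dim\f S_D>\frac12\dim S$ is locally isomorphic, together with its connection, to a homogeneous one.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{t:closed} to $\f g=\f K_D$. The even part acts infinitesimally transitively, with isotropy algebra $\f h$, both on the given manifold and on $G/H$. So the two are locally equivariantly diffeomorphic. The metric and $\beta$ are invariant and $H$ is connected, so both extend to $G/H$.
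\end{proof}

\begin{Remark}
The corollary applies to every background of eleven-dimensional supergravity with more than $16$ Killing spinors. The argument for type (e) in Section~\ref{s:adm} also shows that closedness of the four-form, which is part of the definition of realisability in \cite{FS2,Sa,DGS}, follows from the other conditions in that definition. Finally, Theorem~\ref{t:closed} shows that the subdeformation of Example~\ref{x:takiff} is not realisable, so that hypothesis cannot be removed from Theorem~\ref{t:main}.
\end{Remark}

\end{document}
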